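\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\numberwithin{equation}{section}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title[Fast diffusion in generic symmetric domains]{Exponential convergence to asymptotic profiles for fast diffusion in generic symmetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a generic bounded domain, every positive asymptotic profile of the subcritical fast diffusion equation is nondegenerate, and rescaled solutions converge exponentially. This says nothing about domains with a prescribed symmetry, where nondegeneracy can fail under all small perturbations. We prove an equivariant version for every finite group in any dimension and for axisymmetric domains in $\R^3$. It covers all subcritical exponents except two in dimension three. For an open dense set of invariant domains, \emph{every} positive profile satisfies the Morse--Bott condition, the profiles form finitely many orbits, and the energy separates these orbits. Hence all nonnegative solutions converge exponentially, at the rate given by the least positive eigenvalue of the linearization. In dimensions two and three, this treats every symmetry class whose domains are not necessarily balls or annuli. For noninteger exponents, we obtain the same conclusions for least-energy profiles in generic domains of revolution of any dimension. The main step shows that, on a generic invariant domain, the group average of the squared boundary flux determines a profile up to symmetry.
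\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

The study of extinction profiles for fast diffusion goes back to Berryman and Holland~\cite{BH80}, whose motivation was the diffusion of plasma in a toroidal device. The problem reads
\begin{equation}\label{FDE}
\partial_t (U^{q-1})=\Delta U \ \mbox{ in }\Omega\times\R_+,\qquad U=0 \ \mbox{ on }\partial\Omega\times\R_+,\qquad U(\cdot,0)=U_0 .
\end{equation}
Throughout this paper, $\Omega\subset\R^d$ is a smooth bounded connected open set, and
$$
d\ge2,\qquad 2<q<\frac{2d}{(d-2)_+},\qquad 0\le U_0\in H^1_0(\Omega)\setminus\{0\}.
$$
The energy solution vanishes at a finite time $t_*$. Set
$$
v(x,s):=(t_*-t)^{-1/(q-2)}U(x,t),\qquad s:=\log\frac{t_*}{t_*-t}.
$$
Then $v(s)$ converges in $H^1_0(\Omega)$, as $s\to\infty$, to a positive solution of
\begin{equation}\label{profile}
-\Delta\phi=\mathsf c_q\phi^{q-1}\ \mbox{ in }\Omega,\qquad \phi=0\ \mbox{ on }\partial\Omega,\qquad \mathsf c_q:=\frac{q-1}{q-2},
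\end{equation}
called the \emph{asymptotic profile} (see~\cite{BH80,FS00} and~\cite[\S1]{AIM}). Profiles are critical points of $J(w):=\frac12\int_\Omega|\nabla w|^2-\frac{\mathsf c_q}q\int_\Omega|w|^q$.

The speed of this convergence depends on the operator $\mathcal L_\phi:=-\Delta-\mathsf c_q(q-1)\phi^{q-2}$ with Dirichlet condition. Let $\nu(\phi)$ be the least positive eigenvalue of $\mathcal L_\phi e=\nu\phi^{q-2}e$. If $\ker\mathcal L_\phi=\{0\}$, then
\begin{equation}\label{rate}
\|v(s)-\phi\|_{H^1_0(\Omega)}\le C\exp\Big(-\frac{\nu(\phi)}{q-1}\,s\Big)\quad\mbox{ for } s\ge0 .
\end{equation}
This rate was found by Bonforte and Figalli~\cite{BF21}, and the form \eqref{rate} is due to Akagi~\cite{A23}. By the theorem of Saut and Temam~\cite{ST79}, it applies to all initial data on a generic domain. For degenerate profiles, Choi, McCann and Seis~\cite{CMS23} showed that the convergence is either exponential or no faster than algebraic.

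Akagi, Ikoma and Maekawa~\cite[Theorem 5.1]{AIM} recently extended \eqref{rate} to profiles satisfying the \emph{Morse--Bott condition}:
\begin{enumerate}
\item[(MB)] $\phi$ belongs to a connected closed $C^1$ submanifold of $H^1_0(\Omega)$ which consists of positive solutions to \eqref{profile} and whose tangent space at $\phi$ is $\ker\mathcal L_\phi$.
\end{enumerate}
They verified (MB) for least-energy profiles in thin annuli, when $d=2$ or $q$ is nearly critical, by reducing the question to a known nondegeneracy property in a strip. Such a verification is available only in special geometries. Even for convex planar domains, the nondegeneracy of all positive solutions has just been established~\cite{BCDT,CLPZZ}.

The theorem of Saut and Temam gives no information on domains with a prescribed symmetry, and its conclusion can be false for them. For instance, rotate a fixed planar domain about an axis in $\R^3$ at a large distance $R$. Axisymmetric profiles in this solid torus have energy at least $cR$, whereas the least energy stays bounded. Hence least-energy profiles come in circles, and this persists under all small axisymmetric deformations. The natural question is whether, in a generic domain of a given symmetry class, \emph{the symmetry is the only source of degeneracy}. The purpose of this paper is to answer it affirmatively, with no thinness assumption and no restriction on the energy or the Morse index.

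For a closed subgroup $G\subset\OO(d)$, let $\mathscr D_G$ be the set of smooth bounded $G$-invariant domains, with the $C^\infty$ topology. For a positive solution $\phi$, we write
$$
G\phi:=\{\phi\circ g\colon g\in G\},\qquad \T_\phi:=\{Bx\cdot\nabla\phi\colon B\in\mathrm{Lie}(G)\}\subset\ker\mathcal L_\phi .
$$
We consider the following three situations:
\begin{enumerate}
\item[(G1)] $G$ is finite.
\item[(G2)] $d=3$, and $G$ is either $\OO(2)$, acting on $(x_1,x_2)$, or $\OO(2)\times\mathbb Z_2$, where $\mathbb Z_2$ changes the sign of $x_3$.
\item[(G3)] $G=\OO(k)$ acts on the first $k$ variables, $2\le k\le d-1$, and $q\notin\N$.
\end{enumerate}
For $d\le3$, every closed subgroup not containing $\mathrm{SO}(d)$ has, in suitable coordinates, the same orbits as a group in (G1) or (G2). We always assume:
\begin{enumerate}
\item[(Q)] If $d=3$, then $q\neq4$ and $q\ne5$.
\end{enumerate}
Our main result is the following.

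\begin{theorem}[Generic Morse--Bott property]\label{T:main}
Assume {\rm (G1)} or {\rm (G2)}. The domains $\Omega\in\mathscr D_G$ with the following properties form an open dense subset of $\mathscr D_G$\/{\rm :}
\begin{enumerate}
\item[\rm(i)] $\ker\mathcal L_\phi=\T_\phi$ for every positive solution $\phi$ to \eqref{profile}\/{\rm ;}
\item[\rm(ii)] two positive solutions with the same energy lie on the same $G$-orbit\/{\rm ;}
\item[\rm(iii)] the positive solutions form finitely many $G$-orbits.
\end{enumerate}
\end{theorem}

For larger rotation groups, we treat least-energy profiles. No information about a limit problem in a strip is needed.

\begin{theorem}[Least-energy profiles in domains of revolution]\label{T:least}
Assume {\rm (G3)}. For an open dense set of $\Omega\in\mathscr D_G$, the positive least-energy solutions to \eqref{profile} form a single orbit $G\phi$, and $\ker\mathcal L_\phi=\T_\phi$.
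\end{theorem}

These theorems exclude the slow alternative of~\cite{CMS23}.

\begin{corollary}[Rate of convergence]\label{C:rate}
If $\Omega$ belongs to the open dense set of Theorem {\rm\ref{T:main}}, then \eqref{rate} holds for every nonnegative $U_0\in H^1_0(\Omega)\setminus\{0\}$, and $\nu(\phi)$ takes only finitely many values. If $\Omega$ belongs to the open dense set of Theorem {\rm\ref{T:least}}, then \eqref{rate} holds whenever $\phi$ has least energy, and $\nu(\phi)$ is the same for all such $\phi$.
\end{corollary}

\begin{remark}[What is not covered]
If $G\supset\mathrm{SO}(d)$, then $\mathscr D_G$ consists of balls and annuli, and our method does not apply. In particular, we do not prove (MB) in annuli of arbitrary thickness. We also do not treat the two exponents excluded by (Q). That assumption is used only in Proposition~\ref{P:prop}.
\end{remark}

Let us explain the difficulty and the method. Put $a:=-\partial_n\phi$. In the nonsymmetric theory, a kernel element $z$ which cannot be removed by deforming the domain satisfies $a\,\partial_nz=0$ on the boundary, so $z=0$ by unique continuation. Invariant deformations only show that the \emph{average} of $a\,\partial_nz$ over each orbit vanishes. Since $\phi$ need not be invariant, this condition is far too weak. We use the nonlinearity to strengthen it. At a generic domain, any identity for the flux along orbits must survive rapidly oscillating deformations. The response of the flux to such a deformation contains the term $a^{q-1}$ and, in case (G2), the terms $a_{\theta\theta}$ and $a_{\theta\theta s}$, where $\theta$ is the angle and $s$ the arc length on a meridian. Each of these turns an identity into a new one. The first two and their commutator recover the flux on each circle up to an isometry. The third shows that the isometry does not depend on the circle.

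The use of rapidly oscillating deformations to analyze a finite-rank condition is due to Henry~\cite{H05}. Pereira~\cite{P95} studied symmetric deformations for the linear eigenvalue problem. Reading off the boundary behavior of a coefficient from oscillating Dirichlet data is classical in inverse problems~\cite{SU88}. Arguing by isotropy type is standard in equivariant Morse theory~\cite{W69}; see also~\cite{W17} for minimal submanifolds and finite groups. What we add is the mechanism in Sections~\ref{S:osc} and~\ref{S:rigid}, which recovers a noninvariant solution from invariant deformations.

\bigskip
\noindent{\bf Structure of the paper.} Section~\ref{S:red} sets up a finite-dimensional reduction. In Section~\ref{S:osc}, we compute the response to oscillating deformations and show how identities propagate. Section~\ref{S:rigid} establishes the rigidity of the averaged flux. Theorem~\ref{T:main} is proved in Section~\ref{S:pf}, and Theorem~\ref{T:least} and Corollary~\ref{C:rate} in Section~\ref{S:least}.

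\bigskip
\noindent{\bf Notation.} We put $p:=q-1>1$. Setting $u:=\mathsf c_q^{1/(q-2)}\phi$, we replace \eqref{profile} by
\begin{equation}\label{LE}
-\Delta u=u^p,\quad u>0\ \mbox{ in }\Omega,\qquad u=0\ \mbox{ on }\partial\Omega .
\end{equation}
Its solutions belong to $C^3(\overline\Omega)$. We write $L_u:=-\Delta-pu^{p-1}=\mathcal L_\phi$ and $I(u):=\frac12\int|\nabla u|^2-\frac1q\int u^q$. The \emph{isotropy group} of $u$ is $\{g\in G\colon u\circ g=u\}$, the identity component of $G$ is $G_0$, and $n$ is the outer normal. By \emph{unique continuation} we mean that a solution $w\in C^2(\overline\Omega)$ of $\Delta w+Vw=0$, with $V$ bounded, is zero if it vanishes on a nonempty open set, or if $w=\partial_nw=0$ on a nonempty open subset of $\partial\Omega$. From now on, $s$ and $t$ no longer denote time.

\section{Finite-dimensional reduction}\label{S:red}

Assume one of (G1)--(G3) and fix $\Omega_0\in\mathscr D_G$. Let $\mathcal X$ be the separable Fr\'echet space of smooth $G$-invariant functions on $\partial\Omega_0$. For $h$ in a small open neighborhood $\mathcal U$ of $0$ in $\mathcal X$, set
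$$
\Theta_h:=\mathrm{id}+\zeta\cdot(hn)\circ\pi,\qquad \Omega_h:=\Theta_h(\Omega_0).
$$
Here $\pi$ is the projection onto $\partial\Omega_0$, and $\zeta$ is an invariant cutoff equal to $1$ near $\partial\Omega_0$. The maps $\Theta_h$ are equivariant diffeomorphisms, and the domains $\Omega_h$ form a neighborhood of $\Omega_0$ in $\mathscr D_G$. A function of $h$ and finitely many real variables is called \emph{smooth} if all its iterated directional derivatives exist and are jointly continuous.

There is an invariant open subset of $\partial\Omega_0$ of the form $\Orb\times S$, where $S$ is a ball of dimension at least one and $G$ acts transitively on $\Orb$ and trivially on $S$. Namely, $\Orb=G$ in case (G1), $\Orb$ consists of one or two circles with angle $\theta$ in case (G2), and $\Orb=\mathbb S^{k-1}$ in case (G3). Through $\Theta_h$, we use the same coordinates $(\omega,s)$ on $\partial\Omega_h$. Integrals over $\Orb$ refer to the standard invariant measure.

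Fix $0<\alpha<\min\{1,p-1\}$. The point of the next lemma is that the equation is left unchanged near the boundary.

\begin{lemma}[Charts]\label{L:chart}
Let $u_*$ solve \eqref{LE} in $\Omega_{h_*}$ and have isotropy group $H$. There exist $N\ge0$, functions $\chi_1,\dots,\chi_N\in C_c^\infty(\Omega_{h_*})$, an orthogonal action of $H$ on $\R^N$, an $H$-invariant open ball $Y\subset\R^N$ and, for $h$ near $h_*$ and $y\in Y$, solutions $u=u(h,y)>0$, $\mu=\mu(h,y)\in\R^N$ of
\begin{equation}\label{red}
-\Delta u=u^p+\sum_i\mu_i\chi_i\ \mbox{ in }\Omega_h,\qquad u|_{\partial\Omega_h}=0,\qquad \int u\chi_i=y_i,
\end{equation}
with the following properties\/{\rm :}
\begin{enumerate}
\item[\rm(i)] $(u\circ\Theta_h,\mu)$ is smooth with values in $C^{2,\alpha}(\overline{\Omega_0})\times\R^N$ and extends holomorphically in $y$. The linearization of \eqref{red} in $(u,\mu)$ is invertible, and $u(h,gy)=u(h,y)\circ g^{-1}$ for $g\in H$.
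\item[\rm(ii)] If $u$ solves \eqref{LE} in $\Omega_h$ and $(h,u\circ\Theta_h)$ is close enough to $(h_*,u_*\circ\Theta_{h_*})$ in $\mathcal X\times C^2(\overline{\Omega_0})$, then $u=u(h,y)$ for some $y\in Y$.
\item[\rm(iii)] The \emph{flux} $a:=-(\partial_nu)\circ\Theta_h$ is smooth in $(h,y)$ and $x\in\partial\Omega_0$, also for complex $y$. It is positive for real $y$.
\end{enumerate}
\end{lemma}

We call such a family a \emph{chart centered at} $(h_*,u_*)$.

\begin{proof}
Let $z_1,\dots,z_N$ be an $L^2$-orthonormal basis of $\ker L_{u_*}$. Put $\chi_i:=\zeta_0z_i$, where $0\le\zeta_0\in C^\infty_c(\Omega_{h_*})$ is invariant and nonzero. By unique continuation, the matrix $(\int\chi_iz_j)$ is positive definite. Hence the linearization
$$
(w,\dot\mu)\mapsto\Big(L_{u_*}w-\sum\dot\mu_i\chi_i,\ \big({\textstyle\int} w\chi_i\big)_i\Big)
$$
is injective. It has index zero, so it is invertible.

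Pull \eqref{red} back by $\Theta_h$, and let $w_*:=u_*\circ\Theta_{h_*}$. By Hopf's lemma, $w\mapsto w/w_*$ is bounded from $\{w\in C^{2,\alpha}\colon w|_{\partial\Omega_0}=0\}$ to $C^\alpha$. Therefore $w\mapsto w^p=w_*^p(w/w_*)^p\in C^\alpha$ is holomorphic near $w_*$. The implicit function theorem gives (i) and (ii). Here we use that $H$ acts on the span of the $\chi_i$, and that $C^2$ convergence of solutions implies $C^{2,\alpha}$ convergence.

For (iii), let $\Xi_\tau$ be any smooth finite-dimensional family of diffeomorphisms of $\overline{\Omega_0}$ with $\Xi_0=\mathrm{id}$. Pull back by $\Theta_h\circ\Xi_\tau$, and apply the implicit function theorem at a given $(h,y)$ with $\tau$ as an additional parameter. By local uniqueness, $u\circ\Theta_h\circ\Xi_\tau\in C^{2,\alpha}$ is smooth in $(h,y,\tau)$. Since $\Xi_\tau$ can move a boundary point in all tangential directions, $a$ is smooth. It is positive by Hopf's lemma for $u_*$ and continuity.
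\end{proof}

In a chart, we define the \emph{reduced energy} and the \emph{averaged squared flux} by
$$
E(h,y):=I(u(h,y)),\qquad A(h,y,s):=\int_\Orb a^2\,\d\omega .
$$
We write $\partial_c:=c\cdot\partial_y$. The letter $T$ always denotes a real constant-coefficient differential operator in $y$ of order at most two, followed by evaluation at a real point $y$.

\begin{lemma}[Derivatives of the reduced energy]\label{L:der}
\begin{enumerate}
\item[\rm(i)] The function $u=u(h,y)$ solves \eqref{LE} if and only if $\partial_yE=0$. In that case, $c\mapsto\partial_cu$ is an isomorphism of $\ker\partial_y^2E$ onto $\ker L_u$.
\item[\rm(ii)] If moreover $c,c'\in\ker\partial^2_yE$ and $\partial_{c'}u\in\T_u$, then $\partial_c^2\partial_{c'}E=0$.
\item[\rm(iii)] If $\partial_h(TE)=0$ at some $h$, then $TA=0$ on $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
From \eqref{red} we get $\partial_{y_i}E=\mu_i$ and $L_u\partial_cu=\sum(\partial_c\mu_i)\chi_i$. Conversely, let $z\in\ker L_u$ and $c_i:=\int z\chi_i$. The invertibility in Lemma~\ref{L:chart} gives $(\partial_cu,\partial_c\mu)=(z,0)$. This proves (i).

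Put $z:=\partial_cu$ and $\partial_{c'}u=Zu$, where $Z=Bx\cdot\nabla$ and $B\in\mathrm{Lie}(G)$. Differentiate \eqref{red} twice and test with $Zu$. Since $Z$ is a Killing field tangent to the boundary,
$$
\partial_c^2\partial_{c'}E=-\int Z(pu^{p-1})\,z^2=2\int pu^{p-1}z\,Zz=2\int\nabla z\cdot\nabla Zz=\int Z|\nabla z|^2=0 .
$$

Finally, a variation of $h$ moves $\partial\Omega_h$ with a normal velocity $\mathsf v$, and every smooth invariant function $\mathsf v$ occurs. The corresponding derivative $w$ of $u$ at fixed points of space satisfies
\begin{equation}\label{shape}
L_uw=\sum\dot\mu_i\chi_i,\qquad w|_{\partial\Omega_h}=a\mathsf v,\qquad\int w\chi_i=0 .
\end{equation}
Hence, for every $y\in Y$, the derivative of $E$ is
$$
\frac12\int_{\partial\Omega_h}a^2\mathsf v+\int_{\partial\Omega_h}w\,\partial_nu=-\frac12\int_{\partial\Omega_h}a^2\mathsf v .
$$
Applying $T$ and taking $\mathsf v\in C_c^\infty(S)$ gives (iii).
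\end{proof}

Genericity enters only through the following form of Sard's theorem.

\begin{lemma}\label{L:Sard}
Let $F(h,\xi)$ be a smooth real function on an open subset of $\mathcal X\times\R^M$. For $h$ outside a meager set and for all $\xi$,
$$
F(h,\xi)=0,\quad\partial_\xi F(h,\xi)=0\quad\Longrightarrow\quad\partial_hF(h,\xi)=0 .
$$
\end{lemma}

\begin{proof}
Cover $\{\partial_hF\ne0\}$ by countably many sets $\mathcal B\times K$, with $\mathcal B$ closed and $K$ compact, near each of which $\partial_hF[\dot h]\neq0$ for a fixed $\dot h\in\mathcal X$. The set of $h\in\mathcal B$ such that $F=0$ and $\partial_\xi F=0$ for some $\xi\in K$ is closed. Over a line $h+t\dot h$, the zero set of $F$ is locally a hypersurface in the variables $(t,\xi)$. The bad values of $t$ are critical values of the function $t$ on this hypersurface, so they form a null set. Hence the closed set has empty interior.
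\end{proof}

\section{Rapidly oscillating deformations}\label{S:osc}

\subsection{Response of the flux}
Fix a chart and $h$. Let $\sigma$ be a nonzero linear function in some coordinate system on $S$, regarded as an invariant function on $\Orb\times S\subset\partial\Omega_h$. The Dirichlet-to-Neumann operator $\Lambda$ of the Laplacian in $\Omega_h$ is a classical pseudodifferential operator, with symbol $\sum_{l\ge0}\ell_{1-l}$ and $\ell_1(x,\xi)=|\xi|$. We use two standard consequences of the symbol calculus for $\Lambda$ and for the Poisson operator (see~\cite[Chapter 7]{T11}). Let $\varphi\in C^\infty_c(\Orb\times S)$ and $\lambda\to+\infty$. First,
\begin{equation}\label{Qj}
\e^{-i\lambda\sigma}\Lambda(\e^{i\lambda\sigma}\varphi)\sim\sum_{j\ge0}\lambda^{1-j}Q_j\varphi,\qquad
Q_j=\sum_{l+|\beta|=j}\frac{\partial_\xi^\beta\ell_{1-l}(x,\d\sigma)}{\beta!}(-i\partial)^\beta .
\end{equation}
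The differential operators $Q_j$ commute with $G$. Second, let $W_\varphi$ be the harmonic extension of $\e^{i\lambda\sigma}\varphi$. In boundary normal coordinates $(x,t)$, for every $M$,
\begin{equation}\label{W}
W_\varphi=\e^{i\lambda\sigma}\Big[\e^{-\lambda t|\d\sigma|}\varphi(x)+O\big(\lambda^{-1}(1+\lambda t)^{-M}\big)\Big],
\end{equation}
and $W_\varphi=O(\lambda^{-M})$ away from the boundary. Both statements are uniform for $\varphi$ in bounded subsets of $C_c^\infty$.

\begin{proposition}[High-frequency expansion]\label{P:exp}
Let $\chi\in C_c^\infty(S)$ equal $1$ on an open set $S'$. Let $\dot a$ be the derivative of $a$ in $h$, extended complex linearly, for the normal velocity $\mathsf v=\chi\e^{i\lambda\sigma}$. Then, in the sense of distributions on $\Orb\times S'$,
\begin{equation}\label{exp}
-\e^{-i\lambda\sigma}\dot a=\sum_{0\le j<p+2}\lambda^{1-j}Q_ja-\frac{\Gamma(p+1)}{(2|\d\sigma|)^p}\,\lambda^{-p}a^p+O(\lambda^{-p-1}),
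\end{equation}
after $Q_1$ is modified by a differential operator independent of $y$. The expansion may be differentiated in $y$.
\end{proposition}

\begin{proof}
The boundary points move with velocity $\mathsf v(n+\tau)$, where $\tau$ is a smooth tangent field depending only on $h$. Let $\mathcal H$ be the sum of the principal curvatures. Since $\Delta u=0$ on the boundary,
$$
\dot a=-\partial_nw+\mathsf v\,(\tau\cdot\nabla a-\mathcal Ha),
$$
with $w$ as in \eqref{shape}. We absorb the last term into $Q_1$.

Put $V:=pu^{p-1}$ and write $w=W_{\chi a}+\tilde w$. Then $\tilde w\in H^1_0(\Omega_h)$ satisfies
$$
L_u\tilde w-\sum\dot\mu_i\chi_i=VW_{\chi a},\qquad\int\tilde w\chi_i=O(\lambda^{-M}).
$$
Near the boundary, $V=pa^{p-1}t^{p-1}(1+O(t))$. Hardy's inequality and \eqref{W} give $\|VW_\varphi\|_{H^{-1}}=O(\lambda^{-p-1/2})$. The linearization of \eqref{red} is also invertible from $H^1_0\times\C^N$ to $H^{-1}\times\C^N$, so
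$$
\|\tilde w\|_{H^1_0}+|\dot\mu|=O(\lambda^{-p-1/2}).
$$
For real $\psi\in C_c^\infty(\Orb\times S')$, Green's formula now yields
\begin{align*}
\int_{\partial\Omega_h}\e^{-i\lambda\sigma}\psi\,\partial_n\tilde w
&=\int_{\Omega_h}\overline{W_\psi}\,\Delta\tilde w
=-\int_{\Omega_h}VW_{\chi a}\overline{W_\psi}+O(\lambda^{-2p-1})\\
&=-\int_{\partial\Omega_h}a^p\psi\int_0^\infty pt^{p-1}\e^{-2\lambda t|\d\sigma|}\,\d t+O(\lambda^{-p-1}).
\end{align*}
Together with \eqref{Qj}, this gives \eqref{exp}. All terms are holomorphic in $y$, and the estimates are locally uniform for complex $y$. Cauchy's inequalities prove the last assertion.
\end{proof}

\subsection{Propagation of identities}
We shall also use \emph{pairs} of charts, which may be two copies of one chart. Then $y=(y_1,y_2)$ and $a=(a_1,a_2)$, and operations on $a$ are performed componentwise. An \emph{observable} is a functional
$$
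\Phi(a)(s)=\int_\Orb P\big(\omega,a(\omega,s)\big)\,\d\omega
$$
with $P$ real and smooth for positive $a$. In case (G2), $P$ may also depend on finitely many $\theta$-derivatives of $a$. We denote by $\Phi'(a)b$ its derivative in the direction $b$, which is again a function of $s$.

\begin{proposition}[Propagation]\label{P:prop}
Fix a chart or a pair of charts, and an observable $\Phi$. For $h$ outside a meager set, the following holds for every $T$ and every open set $S_0\subset S$. If $T[\Phi(a)]=0$ on $S_0$, then
\begin{equation}\label{prop}
T[\Phi'(a)b]=0\quad\mbox{ on }S_0
\end{equation}
for $b=a^p$. In case {\rm (G2)}, this also holds for $b=a_{\theta\theta}$ and $b=a_{\theta\theta s}$.
\end{proposition}

\begin{proof}
\emph{Step 1: a finite-rank condition.} Let $\xi$ collect the coefficients of $T$ and its point of evaluation, and put $\Psi(h,\xi,s):=T[\Phi(a)](s)$. Apply Lemma~\ref{L:Sard} to all the functions
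$$
F(h,\xi,\beta):=\sum_{i=1}^M\beta_i\Psi(h,\xi,s_i),
$$
where $M\in\N$ and the $s_i$ belong to a fixed countable dense subset of $S$. Let $h$ avoid the resulting meager sets, and suppose $\Psi(h,\xi,\cdot)=0$ on $S_0$. If all $s_i\in S_0$, then $F=0$ and $\partial_\beta F=0$. Thus $\partial_\xi F=0$ implies $\partial_hF=0$. By linear algebra and continuity, every function $\partial_h\Psi[\dot h]|_{S_0}$ lies in the finite-dimensional space spanned by the smooth functions $\partial_{\xi_l}\Psi|_{S_0}$.

Let $\dot h_\lambda$ be the variation in Proposition~\ref{P:exp}. The coordinates of $\partial_h\Psi[\dot h_\lambda]$ in this space grow at most polynomially in $\lambda$. Hence, for $\psi\in C_c^\infty(S_0\cap S')$, integration by parts gives
$$
\int_S\e^{-i\lambda\sigma}\psi\,T[\Phi'(a)\dot a]\,\d s=O(\lambda^{-M})\quad\mbox{ for all }M.
$$
We insert \eqref{exp} and compare powers of $\lambda$. Since $S'\Subset S$ is arbitrary,
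\begin{equation}\label{lin}
T[\Phi'(a)Q_ja]=0\ \mbox{ on }S_0\quad\mbox{ for }0\le j<p+2,\ j\ne p+1 .
\end{equation}
If $p\notin\N$, the coefficient of $\lambda^{-p}$ gives \eqref{prop} for $b=a^p$. If $p\in\N$, it gives
\begin{equation}\label{mix}
T[\Phi'(a)Q_{p+1}a]=\Gamma(p+1)(2|\d\sigma|)^{-p}\,T[\Phi'(a)a^p].
\end{equation}
In all cases, \eqref{prop} holds for $b=a$, by \eqref{lin} with $j=0$. It also holds for the first $s$-derivatives of $a$, by differentiating the hypothesis. By (Q) and subcriticality, $p\in\N$ occurs only when $d=2$ or $p=2$, and never in case (G3).

\smallskip
\emph{Step 2: case {\rm (G1)} with $p\in\N$.} If $d=2$, let $\sigma$ be arc length. By local conformal mapping, the full symbol of $\Lambda$ is then $|\xi|$ (see, e.g.,~\cite{GPPS}). Thus $Q_j=0$ for $j\ge2$, and \eqref{mix} gives the claim.

Let $d\ge3$ and $p=2$. Fix $s\in S_0$ and consider the real function
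$$
K(s'):=T\big[\Phi'(a(\cdot,s))\,a(\cdot,s')\big].
$$
Then $T[\Phi'(a)Q_ja](s)=(Q_jK)(s)$, and $K$ and $\nabla K$ vanish at $s$. Let $B$ be the Hessian of $K$ at $s$. By \eqref{Qj}, identity \eqref{lin} with $j=2$ reads $\operatorname{tr}B=B(e,e)$, where $e=\nabla\sigma/|\nabla\sigma|$. The unit vector $e$ is arbitrary and $\dim S\ge2$, so $B=0$. Only the third-order part of $Q_3$ therefore contributes to $(Q_3K)(s)$, and its coefficients are purely imaginary. The real part of \eqref{mix} gives the claim.

\smallskip
\emph{Step 3: case {\rm (G2)}.} The assertion does not depend on the parametrization of $S$, so let $\sigma=s$ be arc length on a meridian of $\partial\Omega_h$. The boundary metric is $\d s^2+r(s)^2\d\theta^2$. The symbols $\ell_{1-l}$ are independent of $\theta$ and even in $\xi_\theta$. Moreover, $\ell_1=(\xi_s^2+r^{-2}\xi_\theta^2)^{1/2}$, and $\ell_0$ is constant on the ray $\xi_s>0$, $\xi_\theta=0$ by homogeneity. Hence \eqref{Qj} gives
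$$
Q_2=-\frac1{2r^2}\partial_\theta^2+\beta_0,\qquad
Q_3=-\frac i{2r^2}\partial_\theta^2\partial_s+\beta_1\partial_\theta^2+\beta_2\partial_s+\beta_3,
$$
where the $\beta_l$ depend only on $s$. Identity \eqref{lin} with $j=2$ gives \eqref{prop} for $b=a_{\theta\theta}$. Consequently,
$$
T[\Phi'(a)Q_3a]=-\frac i{2r^2}\,T[\Phi'(a)a_{\theta\theta s}] .
$$
If $p\notin\N$, the left side vanishes by \eqref{lin}, since $3<p+2$. If $p=2$, the real and imaginary parts of \eqref{mix} give the two remaining claims.
\end{proof}

\section{Rigidity of the averaged flux}\label{S:rigid}

Fix a countable family of charts. For each chart and each pair of charts, only countably many observables are used in this section, and they do not depend on $h$. We call $h$ \emph{regular} if it avoids all the corresponding meager sets of Proposition~\ref{P:prop}. Throughout this section, $h$ is regular.

\begin{lemma}[From one moment to all moments]\label{L:mom}
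If $TA=0$ on $S$, then
\begin{equation}\label{mom}
T\int_\Orb f(a)\,\d\omega=0\ \mbox{ on }S\quad\mbox{ for all }f\in C^\infty(0,\infty).
\end{equation}
In case {\rm (G2)}, also $T\int_\Orb f(a)a_\theta^{2j}\,\d\omega=0$ for all $j\ge0$. Likewise, if $A_1=A_2$ on $S$ at a point of a pair of charts, then all these integrals agree for $a_1$ and $a_2$.
\end{lemma}

\begin{proof}
Define operations on observables by $\mathcal N\Phi:=\Phi'(a)a^p$ and, in case (G2), $\mathcal D\Phi:=\Phi'(a)a_{\theta\theta}$. Let $\mathcal J$ be the linear span of the countably many observables obtained from $\int a^2$ by repeating them. By Proposition~\ref{P:prop}, $T$ annihilates $\mathcal J$.

Put $\gamma:=1/(p-1)$, $w:=a^{1-p}$ and
$$
M(\kappa,j):=\int_\Orb w^{-\kappa}w_\theta^{2j}\,\d\omega ,
$$
where $j=0$ unless (G2) holds. Then $\int a^2=M(2\gamma,0)$. In the variable $w$, the operation $\mathcal N$ is differentiation along the constant $1-p$. Thus $M(2\gamma+l,0)\in\mathcal J$ for all integers $l\ge0$.

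In case (G2), $\mathcal D$ is differentiation along $w_{\theta\theta}-(\gamma+1)w_\theta^2/w$. Hence $\mathcal N\mathcal D-\mathcal D\mathcal N=-p\,\mathcal E$, where $\mathcal E$ is differentiation along $w_\theta^2/w^2$. In particular, $\mathcal E\mathcal J\subset\mathcal J$. An integration by parts gives
\begin{align*}
\mathcal EM(\kappa,j)&=-(\kappa+4j)M(\kappa+3,j+1)+4j\int_\Orb w^{-\kappa-2}w_\theta^{2j}w_{\theta\theta}\,\d\omega\\
&=\frac{(2j-1)(\kappa-4j)}{2j+1}\,M(\kappa+3,j+1).
\end{align*}
By induction on $j$, there are integers $l_j$ such that $M(2\gamma+l,j)\in\mathcal J$ for all $l\ge l_j$. The powers $w^{-2\gamma-l}$, $l\ge l_j$, span a dense subspace of $C^2$ on every compact interval in $(0,\infty)$. Since $T$ has order at most two, the assertions on $T$ follow. For a pair, apply the same argument to $\int(a_1^2-a_2^2)$, with $T$ of order zero.
\end{proof}

For the next lemma, assume (G2). A \emph{branch} of $a$ is a smooth map $\vartheta(s,t)\in\Orb$, defined on an open rectangle, such that
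$$
a(\vartheta(s,t),s)=t,\qquad m(s,t):=|a_\theta(\vartheta(s,t),s)|>0 .
$$
We call $m$ its \emph{slope}. If $\epsilon$ is the sign of $a_\theta$ on the branch, then $\epsilon\vartheta_t=1/m$. Branches persist locally under variations of $a$. For a variation $b$, evaluated on the branch,
\begin{equation}\label{var}
\delta\vartheta=-b/a_\theta,\qquad\delta m=m^2\partial_t(b/m).
\end{equation}

\begin{lemma}[Absence of twisting]\label{L:twist}
Assume {\rm (G2)}, and let $u,u_1,u_2$ be solutions to \eqref{LE} in $\Omega_h$ belonging to our charts.
\begin{enumerate}
\item[\rm(i)] If branches $\vartheta_1$ of $a_1$ and $\vartheta_2$ of $a_2$ have the same slope on a rectangle, then there is $g\in G$ such that $\vartheta_1=g\vartheta_2$ and $u_1\circ g=u_2$.
\item[\rm(ii)] If $z=\partial_cu\in\ker L_u$ and $\partial_cm\equiv0$ for some branch of $a$, then $z\in\T_u$.
\end{enumerate}
\end{lemma}

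\begin{proof}
We first express slopes through observables. Fix $(s_0,t_0)$. Let $\eta$ be a cutoff on $\Orb$ which equals $1$ near $\vartheta(s_0,t_0)$ and is supported in an arc where $a_\theta(\cdot,s_0)\ne0$. If $s$ is close to $s_0$ and $f$ is supported close to $t_0$, then
\begin{equation}\label{loc}
\int_\Orb\eta f(a)a_\theta^2\,\d\omega=\int fm\,\d t,\qquad\int_\Orb\eta f(a)a_\theta^3\,\d\omega=\epsilon\int fm^2\,\d t .
\end{equation}
These formulas remain valid for functions near $a$. We take $\eta$ from a fixed countable family. We take $f$ from a countable subset of $C_c^\infty(0,\infty)$ which is closed under differentiation and whose elements supported in any given open interval are $L^2$-dense there. Thus only countably many observables of the form \eqref{loc}, or differences of two of them, are needed.

We claim that $(m^2)_{ttt}$ does not vanish identically on any rectangle. Otherwise, on a smaller rectangle, $m^2=\sum_{i\le l}c_i(s)t^i$ with $l\le2$ and $c_l\ne0$. The second observable in \eqref{loc}, with $f^{(l+1)}$ in place of $f$, then vanishes. Proposition~\ref{P:prop} with $b=a^p$ and formula \eqref{var} give
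$$
0=\partial_t^{l+1}\big[2pt^{p-1}m^2-t^p(m^2)_t\big]=\partial_t^{l+1}\sum_{i\le l}(2p-i)c_i\,t^{p-1+i}.
$$
Since $p>1$, the term $i=l$ contributes a nonzero multiple of $t^{p-2}$, and the others contribute lower powers. This contradiction proves the claim.

Now take $b=a_{\theta\theta s}$. On a branch we have $a_{\theta\theta}=\frac12(m^2)_t$ and $a_s=-m\epsilon\vartheta_s$. Therefore $2b=(m^2)_{ts}-m(m^2)_{tt}\,\epsilon\vartheta_s$, and
\begin{equation}\label{tw}
2\partial_t(b/m)=\partial_t\Big(\frac{(m^2)_{ts}}m\Big)-(m^2)_{tt}\Big(\frac1m\Big)_s-(m^2)_{ttt}\,\epsilon\vartheta_s .
\end{equation}
On the right side, everything except $\epsilon\vartheta_s$ is determined by the function $m$.

In (i), apply Proposition~\ref{P:prop} to the difference of the first observables in \eqref{loc} for the two branches. It shows that \eqref{tw} is the same for both. By the claim, the function $\epsilon_1\vartheta_1-\epsilon_2\vartheta_2$ is independent of $s$. It is independent of $t$ because the slopes agree. Hence $\vartheta_1=g\vartheta_2$ for some $g\in G$. Then $a_1\circ g=a_2$ on an open part of the boundary, and unique continuation gives $u_1\circ g=u_2$.

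In (ii), the same proposition with $T=\partial_c$ shows that $\partial_c$ annihilates \eqref{tw}. By the claim, $\partial_c\vartheta_s=0$, and $\partial_c\vartheta_t=0$ holds by assumption. So $\partial_c\vartheta$ is a constant $-\kappa$, and $\partial_ca=\kappa a_\theta$ on an open part of the boundary. Unique continuation gives $z=\kappa u_\theta$.
\end{proof}

\begin{proposition}[Rigidity]\label{P:rigid}
Assume {\rm (G1)} or {\rm (G2)}. Let $u,u_1,u_2$ be solutions to \eqref{LE} in $\Omega_h$ belonging to our charts. Let $H$ be the isotropy group of $u$, and let $z=\partial_cu\in\ker L_u$.
\begin{enumerate}
\item[\rm(i)] If $A_1=A_2$ on $S$, then $u_2\in Gu_1$.
\item[\rm(ii)] If $z$ is $H$-invariant and $\partial_cA=0$ on $S$, then $z\in\T_u$.
\item[\rm(iii)] If $(\partial_c^2+\partial_e)A=0$ on $S$ for some $e\in\R^N$, then $z\in\T_u$.
\end{enumerate}
The same holds in case {\rm (G3)} for $G$-invariant solutions.
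\end{proposition}

\begin{proof}
We use Lemma~\ref{L:mom} throughout, and we put $b:=\partial_ca$.

\smallskip
\emph{Case 1: the solutions concerned are $G_0$-invariant.} This is automatic in case (G1). Each flux is then constant on each of the finitely many components of $\Orb$. Fix $\omega_0\in\Orb$.

In (i), $a_1(\cdot,s)$ and $a_2(\cdot,s)$ have the same distribution. So for every $s$, we have $a_2(\omega_0,s)=a_1(g\omega_0,s)$ for one of finitely many representatives $g$ of $G/G_0$. One representative works on a nonempty open set of $s$, and unique continuation gives $u_2=u_1\circ g$.

In (ii), for $g\notin H$, the set $\{s\colon a(g\omega_0,s)=a(\omega_0,s)\}$ is nowhere dense by unique continuation. For $s$ outside these finitely many sets, the level set of $a(\cdot,s)$ through $\omega_0$ is $H\omega_0$, and $b$ is constant on it. Since $\int_\Orb f'(a)b=0$ for all $f$, we get $b=0$ on $H\omega_0\times S$. This set is open, so $z=0$.

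In (iii), identity \eqref{mom} reads
$$
\int_\Orb\big[f''(a)b^2+f'(a)(\partial_c^2+\partial_e)a\big]\,\d\omega=0 .
$$
Choose $f$ with $f'=0$ and $f''=1$ at the finitely many values of $a(\cdot,s)$. Then $b=0$, and hence $z=0$.

\smallskip
\emph{Case 2: {\rm (G2)} holds and one of the solutions is not axisymmetric.} By unique continuation, its flux is nonconstant on a circle of $\Orb\times\{s_0\}$ for some $s_0$. By Sard's theorem, it takes a value $t_0$ there which is regular for all the fluxes concerned. For $(s,t)$ near $(s_0,t_0)$ and nearby $y$, the level set $\{a=t\}$ consists of finitely many branches, with slopes $m_\nu$. For $f$ supported near $t_0$,
\begin{equation}\label{coarea}
\int_\Orb f(a)a_\theta^{2j}\,\d\omega=\int f(t)\sum_\nu m_\nu^{2j-1}\,\d t .
\end{equation}
Passing to a subrectangle, we may assume that any two slopes are either identical or everywhere different. We group the branches into classes of equal slope. Recall that the sequences $(m^{2j})_{j\ge0}$ and $(jm^{2j})_{j\ge0}$, for distinct $m>0$, are linearly independent.

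In (i), the sums in \eqref{coarea} agree for $a_1$ and $a_2$ for all $j$. So a branch of $a_1$ and a branch of $a_2$ have the same slope, and Lemma~\ref{L:twist}(i) applies.

In (ii), we obtain $\sum_\nu m_\nu^{2j-2}\partial_cm_\nu=0$ for all $j$. Hence the sum of $\partial_cm_\nu$ over each class vanishes. By Lemma~\ref{L:twist}(i) with $u_1=u_2=u$, any two branches in a class are related by an element of $H$. Since $b$ is $H$-invariant, \eqref{var} shows that $\partial_cm_\nu$ is the same for all members of a class. So $\partial_cm_\nu=0$, and Lemma~\ref{L:twist}(ii) applies.

In (iii), we obtain
$$
\sum_\nu\Big[(2j-2)m_\nu^{2j-3}(\partial_cm_\nu)^2+m_\nu^{2j-2}(\partial_c^2+\partial_e)m_\nu\Big]=0\quad\mbox{ for all }j\ge0 .
$$
The coefficient of $jm^{2j}$ shows that the sum of $(\partial_cm_\nu)^2$ over each class vanishes. Lemma~\ref{L:twist}(ii) completes the proof.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:pf}

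We begin with a compactness statement, valid in all three cases. In it, solutions in $\Omega_h$ are identified with their pullbacks to $\Omega_0$.

\begin{lemma}[Compactness and local uniqueness]\label{L:open}
Let $h_l\to0$, and let $u_l,\tilde u_l$ solve \eqref{LE} in $\Omega_{h_l}$. A subsequence of $(u_l)$ converges in $C^2(\overline{\Omega_0})$ to a solution of \eqref{LE} in $\Omega_0$. If $u_l$ and $\tilde u_l$ both converge to $u$ and $\ker L_u=\T_u$, then $\tilde u_l\in Gu_l$ and $\ker L_{u_l}=\T_{u_l}$ for large $l$.
\end{lemma}

\begin{proof}
The blow-up argument of Gidas and Spruck~\cite{GS81} bounds $\|u_l\|_{L^\infty}$ uniformly, because the domains converge in $C^2$. Moreover, $\|u_l\|_{L^\infty}^{p-1}\ge\lambda_1(\Omega_{h_l})$. Elliptic estimates and the strong maximum principle give the first assertion.

Replace $\tilde u_l$ by an element of its orbit closest to $u_l$ in $L^2(\Omega_0)$. It still converges to $u$, and $u_l-\tilde u_l$ is orthogonal to $\T_{\tilde u_l}$. Suppose these differences are nonzero along a subsequence. After normalization, they subconverge to a nonzero element of $\ker L_u$ orthogonal to $\T_u$, which is impossible. Finally, for large $l$,
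$$
\dim\ker L_{u_l}\le\dim\ker L_u=\dim\T_u\le\dim\T_{u_l},
$$
and $\T_{u_l}\subset\ker L_{u_l}$ gives the last assertion.
\end{proof}

We now choose the charts and the generic set. The closed subgroups of the compact Lie group $G$ form countably many conjugacy classes. For a representative $H$ of each class, consider the pairs $(h,u\circ\Theta_h)\in\mathcal U\times C^2(\overline{\Omega_0})$ such that $u$ solves \eqref{LE} and has isotropy group exactly $H$. They form a separable metric space. By Lemma~\ref{L:chart}(ii), countably many charts centered at points of this space cover it. Thus every solution, after an element of $G$ is applied, lies in a chart \emph{whose center has the same isotropy group}. Its coordinate $y$ then belongs to the set $Y^H$ of $H$-fixed points of $Y$.

For these charts and their pairs, consider the functions
\begin{alignat*}{2}
F_1(h;y,c)&:=\partial_cE(h,y),&&y\in Y,\ c\in\R^N,\\
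F_2(h;y,c,e)&:=(\partial_c^2+\partial_e)E(h,y),\qquad&&y\in Y^H,\ c,e\in\R^N,\\
F_3(h;y_1,y_2)&:=E_1(h,y_1)-E_2(h,y_2).\quad&&
\end{alignat*}
Let $\mathcal G$ be the set of regular $h\in\mathcal U$ which avoid the meager sets given by Lemma~\ref{L:Sard} for all these functions. By Baire's theorem, $\mathcal G$ is dense in $\mathcal U$.

\begin{proof}[Proof of Theorem {\rm\ref{T:main}}]
\emph{Density.} Let $h\in\mathcal G$. Let $u=u(h,y)$ be a solution with isotropy group $H$, in a chart as above. We identify $\ker L_u$ with $\ker\partial^2_yE$ by Lemma~\ref{L:der}(i).

For $c\in\ker\partial_y^2E$, the function $F_1$ and its derivatives in $y$ and $c$ vanish. Hence $\partial_hF_1=0$, and Lemma~\ref{L:der}(iii) gives
\begin{equation}\label{first}
\partial_cA=0\ \mbox{ on }S\quad\mbox{ for all }c\in\ker\partial_y^2E .
\end{equation}
By Proposition~\ref{P:rigid}(ii), every $H$-invariant element of $\ker L_u$ belongs to $\T_u$.

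Now let $c\in\ker\partial_y^2E$ be arbitrary. Since $E$ is $H$-invariant, the kernel of the restriction of $\partial_y^2E$ to $(\R^N)^H$ consists of the $H$-fixed vectors $c'\in\ker\partial_y^2E$. For these we have just shown that $\partial_{c'}u\in\T_u$, so $\partial_c^2\partial_{c'}E=0$ by Lemma~\ref{L:der}(ii). Therefore there is $e\in(\R^N)^H$ such that
$$
\partial_{c'}(\partial_c^2+\partial_e)E=0\quad\mbox{ for all }c'\in(\R^N)^H .
$$
This says that $\partial_yF_2=0$ at $(h;y,c,e)$. At the same point,
$$
F_2=0,\qquad\nabla_cF_2=2(\partial_y^2E)c=0,\qquad\nabla_eF_2=\partial_yE=0 .
$$
Hence $\partial_hF_2=0$, and so $(\partial_c^2+\partial_e)A=0$ on $S$. Proposition~\ref{P:rigid}(iii) gives $\partial_cu\in\T_u$. This proves property (i) for $\Omega_h$.

If two solutions have the same energy, then $F_3$ and its derivatives in $(y_1,y_2)$ vanish. Hence $\partial_hF_3=0$, and the proof of Lemma~\ref{L:der}(iii) gives
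\begin{equation}\label{equal}
A_1=A_2\quad\mbox{ on }S .
\end{equation}
Proposition~\ref{P:rigid}(i) proves property (ii). Property (iii) follows from (i) and Lemma~\ref{L:open}, applied to a constant sequence of domains.

\smallskip
\emph{Openness.} Suppose that $\Omega_0$ has properties (i)--(iii), and let $h_l\to0$. By Lemma~\ref{L:open}, property (i), and hence (iii), holds in $\Omega_{h_l}$ for large $l$. If $u_l$ and $\tilde u_l$ have the same energy, so do their subsequential limits. These limits lie on one orbit, and we may assume that they coincide. Lemma~\ref{L:open} then gives $\tilde u_l\in Gu_l$ for large $l$. Thus (ii) also holds near $\Omega_0$.
\end{proof}

\section{Proofs of Theorem \ref{T:least} and Corollary \ref{C:rate}}\label{S:least}

Assume (G3). For a unit vector $e\in\R^k\times\{0\}$, let $\rho_e$ be the reflection in $e^\perp$. The set $\Omega^e:=\Omega\cap\{x\cdot e>0\}$ is connected. The next lemma follows from the usual polarization argument (cf.~\cite{BWW05}).

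\begin{lemma}[Symmetry of least-energy solutions]\label{L:sym}
Let $u$ be a least-energy solution to \eqref{LE} in $\Omega\in\mathscr D_G$ which is not $G$-invariant. There is $e_*\in\mathbb S^{k-1}$ such that $u$ is invariant under the stabilizer $\OO(k-1)$ of $e_*$, and its flux on each sphere $\Orb\times\{s\}$ is strictly decreasing in the angle from $e_*$. Every element of $\ker L_u$ which is $L^2$-orthogonal to $\T_u$ is $\OO(k-1)$-invariant.
\end{lemma}

\begin{proof}
The polarization of $u$ with respect to $e^\perp$ has the same Dirichlet integral and $L^q$ norm as $u$. It is therefore a least-energy solution. By unique continuation, it equals $u$ or $u\circ\rho_e$. So $u-u\circ\rho_e$ does not change sign in $\Omega^e$.

Let $x_0$ be a maximum point of $u$ on some nontrivial orbit in $\Omega$, and let $e_*$ be the direction of its $\R^k$-component. If $e\cdot e_*>0$ and $u\le u\circ\rho_e$ in $\Omega^e$, then equality holds at $x_0$, and hence everywhere by the strong maximum principle. Thus $u\ge u\circ\rho_e$ in $\Omega^e$ whenever $e\cdot e_*\ge0$. It follows that $u$ is $\OO(k-1)$-invariant and nonincreasing in the angle from $e_*$.

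For $e\perp e_*$, the function
$$
z_e:=\big((x\cdot e)e_*-(x\cdot e_*)e\big)\cdot\nabla u\in\T_u
$$
is nonnegative and nonzero in $\Omega^e$, and it vanishes on $\partial\Omega^e$. Hence it is the positive principal eigenfunction of $L_u$ there. Hopf's lemma gives the strict monotonicity of the flux. If $z\in\ker L_u$, then $z-z\circ\rho_e$ is a multiple of $z_e$, and this multiple is zero when $z\perp z_e$. These reflections generate $\OO(k-1)$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{T:least}}]
Let $h\in\mathcal G$, and let $u$ be a least-energy solution in $\Omega_h$. If $u$ is $G$-invariant, the proof of Theorem~\ref{T:main} applies unchanged, by the last statement of Proposition~\ref{P:rigid}. Otherwise, let $z=\partial_cu\in\ker L_u$ be orthogonal to $\T_u$. By \eqref{first} and Lemma~\ref{L:mom},
$$
\int_\Orb f'(a)\,\partial_ca\,\d\omega=0\quad\mbox{ for all }f .
$$
By Lemma~\ref{L:sym}, both $a(\cdot,s)$ and $\partial_ca(\cdot,s)$ depend only on the angle from $e_*$, and the former is strictly monotone. Hence $\partial_ca=0$ on $\Orb\times S$, and $z=0$.

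Let $u_1,u_2$ be two least-energy solutions. By \eqref{equal} and Lemma~\ref{L:mom}, $a_1(\cdot,s)$ and $a_2(\cdot,s)$ have the same distribution for every $s$. After a rotation of $u_2$, both are continuous nonincreasing functions of the same angle. They are therefore equal, and $u_1=u_2$ by unique continuation. This proves density.

The least energy depends continuously on $h$, so limits of least-energy solutions have least energy. Openness now follows from Lemma~\ref{L:open}, as before.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{C:rate}}]
As recalled in Section~\ref{S:intro}, $v$ converges in $H^1_0(\Omega)$ to a positive profile $\phi$. Since $\phi\in C^2(\overline\Omega)$, the orbit $G_0\phi$ is a compact connected $C^1$ submanifold of $H^1_0(\Omega)$. It consists of positive solutions, and its tangent space at $\phi$ is $\T_\phi$. By Theorem~\ref{T:main} or Theorem~\ref{T:least}, condition (MB) holds. Then~\cite[Theorem 5.1]{AIM} gives \eqref{rate}. The remaining assertions hold because $\nu(\phi)$ is constant on each orbit.
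\end{proof}

\end{document}
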